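\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSO}{MSO$^\sim$}
\newcommand{\Jo}{\mathcal{J}^{\mathsf{o}}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rt}{\mathsf{root}}

\title{Unambiguity in single-use register automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deterministic single-use register automata recognize the same data languages
as orbit-finite monoids and rigidly guarded monadic second-order logic, whereas
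nondeterministic ones are strictly stronger. We settle the intermediate case:
every unambiguous, and even every finitely ambiguous, single-use automaton has
an equivalent deterministic one. The proof adapts the induction on Green's
relations by which Colcombet, Ley and Puppis translate monoids into rigidly
guarded formulas. We then show that this collapse is specific to words.
A language of data trees is orbit-finite exactly when it and its complement
have nondeterministic single-use automata. Deterministic automata miss some of
these languages, and unambiguous automata recognize languages outside the class.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A data word is a word whose letters carry values from an infinite set, which can
be compared only for equality. Much of the difficulty in reasoning about such
words comes from comparing one value with many others. Consider the languages
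\begin{itemize}
  \item[$L_1$:] \emph{some two adjacent positions carry equal values},
  \item[$L_2$:] \emph{the value at the first position occurs again}.
\end{itemize}
To decide $L_1$ one compares each position with its two neighbours. To decide
$L_2$ one may have to compare the first position with all the others.

Colcombet, Ley and Puppis \cite{CLP15} turned this distinction into a logic.
In \emph{rigidly guarded \MSO}, two positions may be compared only if a formula
determines each of them from the other. This logic defines exactly the
languages recognized by Boja\'nczyk's orbit-finite monoids \cite{Boj13}, a class
that contains $L_1$ but not $L_2$. Boja\'nczyk and Stefa\'nski \cite{BS20} later
found a machine model for the same class. These are the deterministic
\emph{single-use} register automata, in which reading a register empties it.

With nondeterminism the correspondence fails. An automaton for $L_2$ stores the
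first value and guesses where to spend its only comparison. This automaton has
one accepting run for each repetition of the first value. The obvious way of
making it unambiguous is to check that the guessed repetition is the earliest
one, and this is just what single use forbids. One is led to the following
question, left open in Stefa\'nski's thesis \cite{Ste24}:
\begin{quote}
\emph{Does every unambiguous single-use automaton have an equivalent
deterministic single-use automaton?}
\end{quote}
We prove that it does, and that any constant bound on the number of accepting
runs suffices. The automaton for $L_2$ shows that a linear bound does not.

The idea is that a bound on ambiguity enforces a form of rigidity. We show that
in any factor of the input, a bounded number of positions accounts for all
comparisons across the ends of the factor. The difficulty is that runs can
exclude one another. A run may find further copies of its value in the input
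and use them to check that its competitors fail. On trees this mechanism really
does produce new languages, which raises a second question:
\begin{quote}
\emph{Which single-use automata correspond to orbit-finiteness on data trees?}
\end{quote}
The answer is neither the deterministic nor the unambiguous ones, but the
nondeterministic ones that can be complemented.

\paragraph{Related work.}
The closest results are the equivalences of \cite{CLP15,BS20}, which we recall
as Theorem~\ref{thm:known}. The automata in \cite{BS20} are all deterministic.
Without the single-use restriction, unambiguous register automata
\cite{KF94,Col15} are strictly stronger than deterministic ones. Their
equivalence problem is decidable \cite{BFKM24}, and they admit two-party
protocols with constantly many messages \cite{BLSY26}. Klin, Lasota and
Toru\'nczyk \cite{KLT21} proved that if a language and its complement have
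register automata without guessing, then it has a deterministic register
automaton. None of these results yields orbit-finiteness: $L_2$ has both a
deterministic register automaton and a nondeterministic single-use one.

Several of our tools are borrowed. The induction on $\Jo$-classes comes from
\cite{CLP15}, which follows Sch\"utzenberger \cite{Sch65}. Counting the values
that a run compares with its initial registers is the method of \cite{BS20}
for deterministic automata. Lemma~\ref{lem:bridges} is a data version of the
Weber--Seidl criterion for infinite ambiguity \cite{WS91}; it uses sunflowers
\cite{ER60}, as does \cite{BLSY26}. On trees we use a variant of heavy path
decomposition \cite{ST83}, and an argument modelled on the simulation of
certificates by decision trees \cite{BW02}.

\paragraph{Contributions and structure of the paper.}
We establish the following.
\begin{enumerate}
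  \item On data words, finitely ambiguous single-use automata can be
        effectively determinized. Their languages are thus definable in rigidly
        guarded \MSO.
  \item On data words and data trees, a language is orbit-finite if and only if
        it and its complement have single-use automata.
  \item On data trees, deterministic single-use automata recognize a proper
        subclass of the orbit-finite languages, while unambiguous ones
        recognize a language that is not orbit-finite.
\end{enumerate}
Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:words}
proves the first result, and Section~\ref{sec:trees} the other two.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Data monoids and single-use automata}\label{sec:background}

Fix an infinite set $D$ of \emph{values} and a finite set of \emph{symbols}.
Each symbol has a fixed number of \emph{slots}. A \emph{letter} is a symbol with
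a value in each slot, and a \emph{data word} is a finite sequence of letters.
The \emph{cuts} of a word $x$ are the numbers $0,\dots,|x|$, and $x[s,t]$ is the
factor between the cuts $s\le t$. A word \emph{avoids} a set of values if it
contains none of them.

\subsection{Data monoids and Green's relations}

A \emph{renaming} is a permutation of $D$ that moves finitely many values. All
languages are closed under renamings. A set of values \emph{supports} an object
if every renaming that fixes the set pointwise fixes the object. An object with
a finite support has a least one, called its \emph{memory}.

A \emph{data monoid} is a monoid on which renamings act by automorphisms, with
every element finitely supported. It is \emph{orbit-finite} if the action has
finitely many orbits. Morphisms are required to commute with renamings. In a set
with finitely many orbits, a given finite set of values supports only finitely
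many elements \cite{Boj13}.

In a data monoid $M$, write $s\le_{\Jo}t$ if $s\in M\pi(t)M$ for some renaming
$\pi$. This is a preorder, whose equivalence we write $=_{\Jo}$. Its classes are
unions of orbits, so an orbit-finite monoid has finitely many of them. We use the
following lemma from \cite[Section~5.1]{CLP15}, and recall its proof.

\begin{lemma}\label{lem:green}
In an orbit-finite data monoid $M$, if $s=_{\Jo}st$ then $s\in stM$, and if
$t=_{\Jo}st$ then $t\in Mst$.
\end{lemma}

\begin{proof}
Let $s=u\,\pi(s)\,\pi(t)\,v$. Substituting this equation into itself as many
times as the order of $\pi$ gives $s=u'stv'$ for some $u',v'$. The powers of
$tv'$ have a common finite support, so one of them, $f=(tv')^p$ with $p\ge1$, is
idempotent. From $s=(u')^psf$ we get $s=sf\in stM$. The other statement is
symmetric.
\end{proof}

\subsection{Single-use automata}

\begin{definition}\label{def:automaton}
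A \emph{single-use automaton} has a finite set $Q$ of states, each with its own
finite set of registers, and a finite set $\Delta$ of \emph{rules}. A rule
consists of a source state $p$, a symbol $a$, a target state $q$, a list of tests
and an assignment. Its \emph{operands} are the registers of $p$ and the slots of
$a$. A test requires two operands to be equal, or requires them to be different.
The assignment names an operand for each register of $q$.
\emph{Each register of $p$ occurs at most once in the whole rule.}

A \emph{configuration} is a state with a value in each of its registers. Some
states without registers are \emph{initial}. The \emph{final} configurations form
a set closed under renamings.
\end{definition}

Throughout, $k\ge1$ bounds the number of registers of a state. A \emph{run} on a
word is a sequence of configurations $\rho(s)$, one for each cut $s$, in which
every step is obtained by a rule whose tests hold. It is \emph{accepting} if it
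leads from an initial to a final configuration. The automaton is
\emph{$r$-ambiguous} if no word has more than $r$ accepting runs. It is
\emph{unambiguous} if this holds for $r=1$, and \emph{finitely ambiguous} if it
holds for some $r$. One could count sequences of rules instead of sequences of
configurations; that would only strengthen the hypothesis of our main theorem.

The automaton is \emph{deterministic} if it has one initial state and, for each
source state and symbol, the rules are the branches of a binary decision tree of
tests. The one-way automata of \cite{BS20} take this form once the actions
between two moves of the head are grouped into rules.

\begin{theorem}[{\cite[Theorem~6]{BS20}, \cite[Theorems~4.2 and~5.1]{CLP15}}]
\label{thm:known}
A language of data words is recognized by an orbit-finite data monoid if and only
if it is recognized by a deterministic single-use automaton. When each letter
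carries one value, this is also equivalent to definability in rigidly guarded
\MSO. All translations are effective.
\end{theorem}

A configuration is \emph{useful} if it occurs in some accepting run. This
property is invariant under renamings. A run is \emph{useful} if its first and
last configurations are useful, in which case all its configurations are. An
$r$-ambiguous automaton has at most $r$ useful runs on a given word with given
endpoints.

\subsection{Schemes and their parameters}

A \emph{scheme} on a word $u$ is a sequence of rules, one for each position, that
matches the symbols of $u$ and in which consecutive states agree. On the empty
word, a scheme is just a state. A run \emph{follows} a scheme if its steps can be
obtained by these rules.

By tracing assignments backwards, a scheme gives each register at each cut an
\emph{origin}, which is either a register of the first state or a slot of $u$.
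The origin of a slot is the slot itself. The \emph{parameters} of the scheme are
the values in those slots of $u$ that are
\begin{itemize}
  \item the origin of a register of the last state, or
  \item the origin of one operand of a test whose other operand originates in a
        register of the first state.
\end{itemize}
We write $\rho[e\mapsto d]$ for the result of replacing the value $e$ by $d$ in
all configurations of $\rho$. Here $d$ may already occur in $\rho$ or in the word.

\begin{lemma}\label{lem:schemes}
Let $\rho$ be a run on $u$ from $c$ to $c'$ that follows a scheme $\theta$.
\begin{enumerate}
  \item The scheme has at most $2k$ parameters. If a renaming $\pi$ fixes them,
        then some run on $u$ from $\pi(c)$ to $\pi(c')$ follows $\theta$.
  \item Let $e$ be a value that does not occur in $u$. The number of registers
        holding $e$ never increases along $\rho$, and it decreases at each step
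        that tests such a register. Every step that tests no such register
        remains a step, by the same rule, after replacing $e$ by any value.
\end{enumerate}
\end{lemma}

\begin{proof}
By single use, each register of the first state is the origin of at most one
tested operand. This gives the bound $2k$. Now start $\theta$ from $\pi(c)$. A
test keeps its outcome if both operands originate in registers, or both in slots.
In a mixed test the slot holds a parameter, which $\pi$ fixes, so the outcome is
again unchanged. The last configuration is $\pi(c')$ because its values that
originate in slots are parameters.

For the second item, note that a rule cannot duplicate a register, cannot keep a
tested one, and cannot obtain $e$ from the input. If it tests no register holding
$e$, the replacement does not affect its tests.
\end{proof}

\section{From finitely ambiguous automata to orbit-finite monoids}\label{sec:words}

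This section proves the main result.

\begin{theorem}\label{thm:main}
The language of a finitely ambiguous single-use automaton is effectively
recognized by an orbit-finite data monoid.
\end{theorem}

Together with Theorem~\ref{thm:known}, it answers our first question.

\begin{corollary}\label{cor:main}
Finitely ambiguous, unambiguous and deterministic single-use automata recognize
the same languages of data words. Over letters with one value, these are the
languages definable in rigidly guarded \MSO.
\end{corollary}

Fix an $r$-ambiguous automaton. A quantity is \emph{bounded} if it has an upper
bound that does not depend on the input word. We will show that boundedly many
schemes account for all useful runs on a word. To obtain an induction, we also
consider runs in which some registers are occupied by values foreign to the word.

\begin{definition}\label{def:E-run}
Let $E$ be a finite set of values and let $u$ avoid $E$. An \emph{$E$-run} on $u$
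is a useful run whose last configuration, and hence every configuration, contains
all values of $E$. We denote by $\kappa_E(u)$ the least size of a set of schemes
such that every $E$-run on $u$ follows one of them.
\end{definition}

Note that $\kappa_E(uv)\le\kappa_E(u)\kappa_E(v)$. Moreover, $\kappa_E$ is at
most $|\Delta|$ on letters and at most $|Q|$ on the empty word.

\begin{proposition}[Inductive statement]\label{prop:bounded}
For every $h\in\{0,\dots,k+1\}$ there is $K_h$ such that $\kappa_E(u)\le K_h$
whenever $|E|=h$ and $u$ avoids $E$.
\end{proposition}

The proof is by downward induction on $h$, and the theorem is the case $h=0$.
The hypothesis for $h+1$ makes the runs that carry one more value into an
orbit-finite monoid. A second induction, on the $\Jo$-classes of this monoid,
cuts the word into blocks. The blocks are simple enough that $\kappa_E$ is bounded
on them, and long enough that a run carrying an extra value across a block meets
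a run carrying it across the whole word. If $\kappa_E$ were large on the
product of the blocks, we would find many opportunities to pass from one long
run to another. We begin by showing that this contradicts the bound on ambiguity.

\subsection{Bridges between runs}

\begin{lemma}[Bridges]\label{lem:bridges}
There is a number $N$ for which the following situation is impossible. A word $x$
has cuts $s_1\le t_1\le s_2\le\dots\le s_N\le t_N$, and
\begin{enumerate}
  \item $\alpha_1,\dots,\alpha_N$ are runs on $x$ that follow a common scheme;
  \item $\gamma_1,\dots,\gamma_N$ are runs on $x$ that follow a common scheme;
  \item each $\beta_i$, called a \emph{bridge}, is a useful run on $x[s_i,t_i]$
        from $\alpha_i(s_i)$ to $\gamma_i(t_i)$;
  \item either every $\beta_i$ differs from $\alpha_i$ on $x[s_i,t_i]$, or every
        $\beta_i$ differs from $\gamma_i$ on $x[s_i,t_i]$.
\end{enumerate}
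\end{lemma}

\begin{proof}
Let $\bar d_i$ list the values in $\alpha_i(0)$ and $\gamma_i(0)$. For a cut $z$,
let $B_z$ be the set of values in the slots that are origins of registers at $z$
in one of the two schemes. Then $|B_z|\le2k$. The pair
$P_i(z)=(\alpha_i(z),\gamma_i(z))$ is assembled from entries of $\bar d_i$ and
elements of $B_z$, in a way that does not depend on $i$.

For large $N$, the sunflower lemma \cite{ER60} and the pigeonhole principle give
$(r+1)(4k+1)$ indices and a finite set $C$ with two properties. Any two of the
selected tuples $\bar d_i$ are related by a renaming that fixes $C$ pointwise,
and each value outside $C$ occurs in at most one of them.

Divide these indices into $r+1$ consecutive groups of size $4k+1$. For
$1\le l\le r$, choose a cut $z_l$ between the bridges of groups $l$ and $l+1$.
At most two of these cuts are adjacent to a given group, and their sets $B_z$
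contain at most $4k$ values. So each group has an index whose tuple contains none
of these values, except for values in $C$. Keep one such index per group and
renumber them $1,\dots,r+1$. There is then a renaming $\pi_l$ that fixes $B_{z_l}$
pointwise and maps $\bar d_{l+1}$ to $\bar d_l$. Consequently
\[
  \pi_l\bigl(P_{l+1}(z_l)\bigr)=P_l(z_l).\tag{$\star$}
\]

Put $z_0=s_1$, $z_{r+1}=t_{r+1}$ and $\tau_l=\pi_1\circ\dots\circ\pi_{l-1}$, and
consider the word
\[
  w=\tau_1\bigl(x[z_0,z_1]\bigr)\cdots\tau_{r+1}\bigl(x[z_r,z_{r+1}]\bigr).
\]
For each $j\le r+1$ we define a run on $w$. On the $l$-th piece it is the image
under $\tau_l$ of $\alpha_l$ if $l<j$, and of $\gamma_l$ if $l>j$. On the $j$-th
piece it is the image under $\tau_j$ of the run that uses $\alpha_j$ up to $s_j$,
then $\beta_j$, then $\gamma_j$. The pieces fit together by $(\star)$.

All these runs start in $\beta_1(s_1)$ and end in
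$\tau_{r+1}(\beta_{r+1}(t_{r+1}))$, and both configurations are useful. Let
$j<j'$. Where run $j$ uses $\beta_j$, run $j'$ uses $\alpha_j$. Where run $j'$
uses $\beta_{j'}$, run $j$ uses $\gamma_{j'}$. By condition~4 the two runs differ.
We have found $r+1$ useful runs with the same endpoints, a contradiction.
\end{proof}

\subsection{Products of blocks}

Fix a set $E$ of size $h\le k$, and assume Proposition~\ref{prop:bounded} for
$h+1$, with $K_{h+1}\ge1$. Fix also a word $x$ that avoids $E$. The letter $e$
ranges over values that occur neither in $E$ nor in $x$. Schemes do not mention
values, so one set of $K_{h+1}$ schemes serves for all choices of $e$.

\begin{definition}\label{def:extensible}
An $(E\cup\{e\})$-run is \emph{steady} if the number of registers holding $e$ is
constant along it. A factorization $x=x_1\cdots x_n$ into \emph{blocks} is
\emph{extensible} if, for all $e$ and $j$, every $(E\cup\{e\})$-run on $x_j$
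agrees, at some cut of $x_j$, with a steady run on the whole of $x$.
\end{definition}

If $\sigma$ is steady, then by Lemma~\ref{lem:schemes}(2) every
$\sigma[e\mapsto d]$ is a run that follows the same schemes as $\sigma$. We call
such a run on $x$ a \emph{line}. Lines need not be useful. Every line follows one
of $K_{h+1}$ fixed schemes.

\begin{definition}\label{def:idle}
An $E$-run on a factor $u$ of $x$ is \emph{idle} if it equals
$\lambda[e\mapsto d]$ for some $e$, some value $d$ and some $(E\cup\{e\})$-run
$\lambda$ on $u$.
\end{definition}

Restricting an idle run to a smaller factor gives an idle run. In an extensible
factorization, a run that is idle on a block meets a line at some cut of that
block.

\begin{lemma}\label{lem:idle}
Let $u$ be a factor of $x$ and put $K'=K_{h+1}2^k|\Delta|^k$.
\begin{enumerate}
  \item There are at most $K'$ schemes such that every idle run on $u$ follows
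        one of them.
  \item If an $E$-run on $u$ follows $\theta$ and is not idle, then every value
        in its last configuration belongs to $E$ or is a parameter of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\lambda[e\mapsto d]$ be idle. The run $\lambda$ follows one of $K_{h+1}$
schemes. This scheme and the set of registers that initially hold $e$ determine
the steps at which $e$ is tested, and there are at most $k$ such steps. By
Lemma~\ref{lem:schemes}(2), $\rho$ follows a scheme that differs from that of
$\lambda$ only at these steps. This proves the first item.

For the second, let $\rho$ follow $\theta$, and suppose that its last
configuration contains a value $d\notin E$ that is not a parameter. Choose $e$ not
occurring in $\rho$, and apply Lemma~\ref{lem:schemes}(1) to the transposition of
$d$ and $e$. We obtain an $(E\cup\{e\})$-run $\lambda$ that follows $\theta$.
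Since $\lambda$ and $\rho$ use the same assignments and
$\lambda(0)[e\mapsto d]=\rho(0)$, we have $\lambda[e\mapsto d]=\rho$. So $\rho$ is
idle.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}[Products]\label{lem:products}
For every $m$ there is $g(m)$ such that $\kappa_E(x)\le g(m)$ whenever $x$ has an
extensible factorization $x_1\cdots x_n$ with $\kappa_E(x_j)\le m$ for all $j$.
\end{lemma}

\begin{proof}
In this proof, bounds may depend on $m$, and we may assume $n\ge1$. For an $E$-run
$\rho$ on $x$ that is not idle, define
\begin{align*}
  \first(\rho)&=\min\{j:\rho\text{ is not idle on }x_1\cdots x_j\},\\
  \last(\rho) &=\max\{j:\rho\text{ is not idle on }x_j\cdots x_n\}.
\end{align*}
We will use the following consequence of Lemma~\ref{lem:idle}(2). For each block,
the $E$-runs that are not idle on it leave the block in one of at most $b$
configurations, where $b$ is bounded.

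\begin{claim}
The functions $\first$ and $\last$ take boundedly many values.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\first$ takes many values. Choose many runs $\rho_i$ for which the
numbers $y_i=\first(\rho_i)$ satisfy $y_1\ge2$ and $y_{i+1}\ge y_i+2$. Let $z_i$
be the cut at the end of the block $x_{y_i}$. We will pass to subfamilies, and
renumber them, a fixed number of times. By Ramsey's theorem and the pigeonhole
principle, the last subfamily is as large as we wish if the first is large
enough. The aim is to obtain the situation of Lemma~\ref{lem:bridges}.

\smallskip\noindent\emph{Starting the bridges.}
On $x_1\cdots x_{y_i-1}$ we have $\rho_i=\lambda[e\mapsto d]$ for some
$(E\cup\{e\})$-run $\lambda$. By extensibility, $\lambda$ agrees with a steady run
$\sigma$ on $x$ at some cut $s_i$ of the block $x_{y_i-1}$. The line
$\alpha_i=\sigma[e\mapsto d]$ meets $\rho_i$ at $s_i$. Moreover,
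\[
  \alpha_i\text{ and }\rho_i\text{ differ on }x[s_i,z_i].\tag{$\dagger$}
\]
Indeed, otherwise the run that uses $\lambda$ up to $s_i$ and $\sigma$ afterwards
would show that $\rho_i$ is idle on $x_1\cdots x_{y_i}$. We may assume that all
the lines $\alpha_i$ follow the same scheme.

\smallskip\noindent\emph{Ending the bridges.}
Let $q_i$ be the least index greater than $y_i$ of a block on which $\rho_i$ is
idle, or $n+1$ if there is none. By Ramsey's theorem we may assume that one of two
cases holds.

\emph{Case 1: $q_i<y_j-1$ for all $i<j$.} Discard the last run, so that
$q_i\le n$ for all $i$. Then $\rho_i$ meets a line $\gamma_i$ at a cut $t_i$ of the
block $x_{q_i}$. We may assume that these lines follow the same scheme.

\emph{Case 2: $q_i\ge y_j-1$ for all $i<j$.} Again discard the last run. For the
remaining indices $i<l$ we have $y_i<y_l<q_i$, so $\rho_i$ is not idle on
$x_{y_l}$. For fixed $l$, the configurations $\rho_i(z_l)$ with $i<l$ therefore
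take at most $b$ values. Colour each triple $i<j<l$ according to whether
$\rho_i(z_l)=\rho_j(z_l)$. In a homogeneous set with more than $b+1$ elements,
equality must hold. Restrict to a large homogeneous set, and put
$\gamma_i=\rho_1$ and $t_i=z_{i+1}$. Keep only the even indices $i$ for which
$t_i$ is defined.

In both cases $\rho_i(t_i)=\gamma_i(t_i)$, we have $t_i\ge z_i$, and the intervals
$[s_i,t_i]$ follow one another from left to right. Let $\beta_i$ be the
restriction of $\rho_i$ to $x[s_i,t_i]$. It is useful, and it differs from
$\alpha_i$ by $(\dagger)$. This contradicts Lemma~\ref{lem:bridges}.

\smallskip\noindent\emph{The function $\last$.}
The roles of the two sides are exchanged. Let $y_i=\last(\rho_i)<n$, again with
gaps of at least two, and define $z_i$ as before. Since $\rho_i$ is idle on
$x_{y_i+1}\cdots x_n$, the argument for $(\dagger)$ gives a line $\gamma_i$ that
meets $\rho_i$ at a cut $t_i$ of $x_{y_i+1}$ and differs from $\rho_i$ between the
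beginning of $x_{y_i}$ and $t_i$. We may assume that these lines follow the same
scheme. Let $q_i$ be the greatest index less than $y_i$ of a block on which
$\rho_i$ is idle, or $0$ if there is none. Apply Ramsey's theorem and discard the
first run.

If $q_j>y_i+1$ for all $i<j$, let $\alpha_i$ be a line that meets $\rho_i$ at a cut
$s_i$ of $x_{q_i}$, and assume that these lines follow the same scheme. If
$q_j\le y_i+1$ for all $i<j$, then $\rho_j$ is not idle on $x_{y_l}$ for the
remaining indices $l<j$. As in Case~2, we may assume that
$\rho_i(z_l)=\rho_j(z_l)$ whenever $l<i<j$. We then let every $\alpha_i$ be the
last run of the family, put $s_i=z_{i-1}$, and keep the even indices. In both
cases the restrictions of the $\rho_i$ to $x[s_i,t_i]$ are bridges that differ
from the $\gamma_i$, contrary to Lemma~\ref{lem:bridges}.
\end{proof}

We return to the lemma. The idle runs on $x$ need at most $K'$ schemes, so
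consider the others. By the claim we may fix $y=\first(\rho)$ and
$y'=\last(\rho)$.

On $x_1\cdots x_y$, the run $\rho$ consists of an idle or empty part followed by an
$E$-run on $x_y$. It thus follows one of $K'm$ schemes there. It is not idle on
this prefix, so by Lemma~\ref{lem:idle}(2) its configuration at the end of $x_y$
lies in a set of bounded size. The same reasoning on $x_{y'}\cdots x_n$ shows that
the last configuration of $\rho$ lies in a set of bounded size. At most $r$ useful
runs on $x_{y+1}\cdots x_n$ connect two given configurations. Hence the part of
$\rho$ after $x_y$ is one of boundedly many runs. Choose a scheme for each of them
and append it to the $K'm$ schemes for the prefix, whenever the states match.
\end{proof}

\subsection{The induction on $\Jo$-classes}

It remains to produce extensible factorizations.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
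For $h=k+1$ there are no $E$-runs. Let $|E|=h\le k$ and assume the statement for
$h+1$. Fix $e\notin E$. Up to renaming, it suffices to consider this set $E$ and
words that avoid $E\cup\{e\}$.

For such a word $u$, let $S_u$ be the set of pairs $(c,c')$ such that some steady
run on $u$ leads from $c$ to $c'$. The relation $S_{uv}$ is the composition of
$S_u$ and $S_v$. So the relations $S_u$ form a data monoid $M$ over the values
$D\setminus(E\cup\{e\})$. By the induction hypothesis and
Lemma~\ref{lem:schemes}(1), each $S_u$ is supported by $E\cup\{e\}$ together with
at most $2kK_{h+1}$ parameters. A finite set of values supports only finitely many
relations on configurations. Therefore $M$ is orbit-finite.

We show, for each $\Jo$-class $O$ of $M$, that $\kappa_E$ is bounded on the words
$u$ with $S_u\in O$. As there are finitely many classes, this proves the
proposition. We proceed from the top of the order $\le_{\Jo}$. Let $m_0$ bound
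$\kappa_E$ on the empty word and on the words whose image is strictly above $O$.

Let $S_u\in O$. Every factor of $u$ has its image in $O$ or strictly above $O$.
Write $u=v_1\cdots v_p\,v$, where each $v_i$ is the shortest nonempty prefix of
what remains whose image is in $O$, and $v$ has no such prefix. Then
$\kappa_E(v)\le m_0$. Removing the last letter of $v_i$ shows that
$\kappa_E(v_i)\le m_0|\Delta|$. Every nonempty product of consecutive factors
$v_i$ has its image in $O$.

Group the $v_i$ into blocks $x_1,\dots,x_n$ of $2k$ consecutive factors each,
leaving fewer than $2k$ at the end. Then $\kappa_E$ is bounded on the blocks and on
the leftover suffix of $u$. By Lemma~\ref{lem:products}, it suffices to check that
the factorization $x=x_1\cdots x_n$ is extensible. By renaming, we need only check
this for the fixed value $e$.

Let $\lambda$ be an $(E\cup\{e\})$-run on a block. The number of registers holding
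$e$ lies between $1$ and $k$ and never increases, so it drops at most $k-1$ times.
The block consists of $k$ pairs of factors, so $\lambda$ is steady on one such pair
$v_iv_{i+1}$. Let $c$ be its configuration between $v_i$ and $v_{i+1}$. Then $c$ is
in the range of $S_{v_i}$ and in the domain of $S_{v_{i+1}}$.
Lemma~\ref{lem:green} gives
\[
  S_{v_i}\in M\cdot S_{v_1\cdots v_i}
  \qquad\text{and}\qquad
  S_{v_{i+1}}\in S_{v_{i+1}\cdots v_{2kn}}\cdot M .
\]
So $c$ is also in the range of $S_{v_1\cdots v_i}$ and in the domain of
$S_{v_{i+1}\cdots v_{2kn}}$. The two corresponding runs join to a steady run on $x$
through $c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_u$ be the relation formed by the endpoints of the useful runs on $u$. The
map $u\mapsto R_u$ is a morphism. It recognizes the language, since $u$ is accepted
exactly when $R_u$ relates an initial configuration to a final one. By
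Proposition~\ref{prop:bounded} for $h=0$ and Lemma~\ref{lem:schemes}(1), each $R_u$
has a support of size at most $2kK_0$. Hence the image of the morphism is
orbit-finite.

For effectiveness, the useful configurations are found by reachability in the
finite graph of orbits of configurations. One then computes $R_u$ for words of
increasing length, up to renaming. Once some length contributes no new orbit, no
greater length does.
\end{proof}

\section{Single-use automata on data trees}\label{sec:trees}

We now give each symbol a rank and consider finite trees labelled by letters. In
Definition~\ref{def:automaton}, a rule gets one source state for each child. Its
operands are the slots of the symbol and the registers of the source states, each
register being used at most once. Rules for leaves replace the initial states. A
run labels the nodes by configurations, and it is accepting if the configuration
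at the root is final. Ambiguity and determinism are defined as before.

A \emph{context} is a tree with one hole in place of a leaf. Given a language $L$,
two contexts $u,u'$ are equivalent if $v[u[t]]\in L\Leftrightarrow v[u'[t]]\in L$
for all contexts $v$ and trees $t$. We call $L$ \emph{orbit-finite} if the monoid
of equivalence classes of contexts is orbit-finite. For words, seen as unary
trees, this is recognizability by an orbit-finite data monoid. Schemes, parameters
and Lemma~\ref{lem:schemes}(1) carry over to contexts, with the configuration at
the hole in the role of the first configuration.

\subsection{Automata that can be complemented}

\begin{theorem}\label{thm:trees}
A language of data trees, or of data words, is orbit-finite if and only if both it
and its complement are recognized by single-use automata.
\end{theorem}

The theorem follows from the next two lemmas, since orbit-finite languages are
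closed under complement.

\begin{lemma}\label{lem:complement}
If $L$ and its complement are recognized by single-use automata, then $L$ is
orbit-finite.
\end{lemma}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the two automata, with disjoint sets of states
and at most $k$ registers per state. Fix a context $u$, and call a value
\emph{fresh} if it does not occur in $u$. The \emph{boundary} of a run on $u$, of
either automaton, is the pair of its configurations at the hole and at the root.
Let $S$ be a set of values of $u$. The \emph{$S$-type} of a boundary records its
states, the equalities among its values, and, for each value, whether it is a
particular element of $S$, another value of $u$, or fresh.

Put $S_0=\emptyset$. For each $S_i$-type realized by a run on $u$, select one such
run and a scheme that it follows. Let $S_{i+1}$ consist of $S_i$ and the parameters
of the selected schemes. The sizes of $S_0,\dots,S_{4k+1}$ are bounded
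independently of $u$.

An \emph{environment} is a pair $o=(v,t)$ of a context and a tree; we write $o[u]$
for $v[u[t]]$. Let $o_i$ be obtained from $o$ by replacing its values outside $S_i$
with distinct fresh ones. In an accepting run on $o_i[u]$, the part inside $u$ can
be exchanged for any run whose boundary has the same $S_i$-type. To match the
boundaries, rename the fresh values in the inner part and the values of $u$ outside
$S_i$ in the outer part. The first renaming fixes $u$ and the second fixes $o_i$.
It follows that the accepting run may be assumed to follow a selected scheme on
$u$. It also follows that membership of $o_i[u]$ in $L$ depends only on $o$, on
$S_i$ and on the set of realized $S_i$-types.

We claim that $o[u]\in L$ if and only if a majority of the trees
$o_0[u],\dots,o_{4k}[u]$ belong to $L$. By symmetry, suppose that $\mathcal A$
accepts $o[u]$, by a run with boundary $p$. Since $p$ contains at most $2k$ values,
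there are at least $2k+1$ indices $i\le4k$ such that $p$ has no value in
$S_{i+1}\setminus S_i$. Fix such an $i$, and take the replacement values of $o_i$
outside $o$ and $p$. Obtain $o'$ from $o_i$ by restoring those replaced values that
occur in $p$.

Then $\mathcal A$ accepts $o'[u]$, because $o'$ is the image of $o$ under a
renaming that fixes $p$. On the other hand, $o'$ is the image of $o_i$ under a
renaming that fixes $S_{i+1}$ pointwise. If $\mathcal B$ accepted $o_i[u]$, it
would do so by a selected scheme, and by Lemma~\ref{lem:schemes}(1) it would also
accept $o'[u]$. This is impossible, so $o_i[u]\in L$ and the claim holds.

The equivalence class of $u$ is thus determined by the sets $S_0,\dots,S_{4k}$ and
the types realized over them. Up to renaming, there are finitely many possibilities
for these.
\end{proof}

\begin{lemma}\label{lem:paths}
Every orbit-finite language of data trees is recognized by a single-use automaton.
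\end{lemma}

\begin{proof}
Call two trees equivalent if no context distinguishes them with respect to the
language. Every tree is a context applied to a leaf, so the classes of trees have
finitely many orbits. Let $k\ge1$ bound the sizes of their memories. As in
\cite[Section~2.2]{CLP15}, we denote a class by a \emph{term}, consisting of the
name of its orbit and a list of the values in its memory.

\smallskip\noindent\emph{Verifying a path.}
Describe a path from a leaf up to a node by a word, with one letter per node. This
letter contains the label of the node, the index of its child on the path, and
terms for the subtrees at its other children. Append a last, specially marked
letter that contains one more term. The word is \emph{correct} if this term denotes
the class of the tree so described.

Each letter other than the first and the last determines a class of contexts. The
correct words are therefore recognized by an orbit-finite monoid, which stores the
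first letter, the last letter and the product of these classes. By
Theorem~\ref{thm:known} they are recognized by a single-use word automaton
$\mathcal W$. Since the last letter is marked, we may assume that $\mathcal W$
accepts by state. Let $c$ bound the number of occurrences of a slot in a rule of
$\mathcal W$.

\smallskip\noindent\emph{The tree automaton.}
The automaton guesses a \emph{main} child for each inner node. This partitions the
tree into paths. It guesses a term at the top of each path and runs $\mathcal W$
along each path. It accepts if all these runs accept and the term at the root
denotes a class contained in the language.

To supply the values in the terms, the automaton carries at most $k$
\emph{bundles}. A bundle starts as $2ck$ registers filled from the same slot, and
its unused registers travel upwards together. Guessing a term means choosing an
orbit name and a list of bundles. Each listed bundle gives up $c$ registers for the
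last letter of the current path, and $c$ more for the letter of the parent node.
This respects single use. By induction from the leaves, every term guessed in an
accepting run denotes the class of its subtree. So every accepted tree is in the
language.

\smallskip\noindent\emph{Choosing the paths.}
It remains to show that, for a tree in the language, suitable guesses never exhaust
a bundle. Consider the pairs $(v,d)$ where $d$ is in the memory of the subtree at
$v$. Either $d$ occurs in the label of $v$, or it is in the memory of the subtree
at some child $v'$. If it does not occur in the label, link $(v,d)$ to one such
pair $(v',d)$. The links arrange the pairs into vertical \emph{chains}. Each chain
starts at an occurrence of its value, and at most $k$ chains contain any given
node. We send one bundle along each chain.

As the main child of a node, choose a child that lies on a chain reaching highest
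among all chains through its children. Choose arbitrarily if there is no such
chain. Suppose that a chain $X$ enters a node $v$ from a child that is not main.
Then some chain through the main child of $v$ reaches at least as high as $X$. It
joins $X$ at $v$ and contains the top node of $X$. Different nodes $v$ give
different chains, so this happens at most $k-1$ times along $X$. Counting also its
top node, $X$ contains at most $k$ tops of paths, and $2ck$ registers suffice.
\end{proof}

\subsection{Two separating languages}

In both examples below, a unary symbol $\rt$ with one slot occurs at the root of
each tree in the language and nowhere else. We first show that
Theorem~\ref{thm:main} fails on trees.

\begin{proposition}\label{prop:unambiguous-trees}
Some unambiguous single-use tree automaton recognizes a language that is not
orbit-finite.
\end{proposition}

\begin{proof}
Use a leaf $\bot$ and binary nodes with one value. Define
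\[
  \Out(\bot)=\emptyset,\qquad
  \Out\bigl(d(t,t')\bigr)=\{d\}\cup\bigl(\Out(t)\cap\Out(t')\bigr).
\]
The language consists of the trees $\rt_d(t)$ with $d\in\Out(t)$. For $t_0=\bot$
and $t_n=d_n(t_{n-1},t_{n-1})$ we have $\Out(t_n)=\{d_1,\dots,d_n\}$. The classes
of these trees have arbitrarily large memories, so the language is not
orbit-finite.

The automaton has a state $\mathsf{skip}$ without registers and a state
$\mathsf{hold}$ with three. It labels leaves by $\mathsf{skip}$. At a binary node
with value $d$ it has the rules
\begin{align*}
  \mathsf{skip},\ \mathsf{skip}&\ \to\ \mathsf{skip},\\
  \mathsf{skip},\ \mathsf{skip}&\ \to\ \mathsf{hold}(d,d,d),\\
  \mathsf{hold}(r_1,r_2,r_3),\ \mathsf{hold}(s_1,s_2,s_3)&\ \to\
     \mathsf{hold}(r_3,s_2,s_3)\quad\text{if }r_1=s_1\text{ and }r_2\ne d.
\end{align*}
At $\rt_d$ it moves from $\mathsf{hold}(r_1,r_2,r_3)$ to a final state if $r_1=d$.
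By induction, the runs on $t$ are one run ending in $\mathsf{skip}$ and, for each
$a\in\Out(t)$, exactly one run ending in $\mathsf{hold}(a,a,a)$. The automaton is
therefore unambiguous and recognizes the language.
\end{proof}

By Theorem~\ref{thm:trees}, the complement of this language has no single-use
automaton at all. The same theorem shows that deterministic single-use tree
automata recognize only orbit-finite languages. The converse, which holds for
words, also fails.

\begin{proposition}\label{prop:deterministic-trees}
Some orbit-finite language of data trees is not recognized by any deterministic
single-use automaton.
\end{proposition}

\begin{proof}
We associate a pair of values $\val(t)$ with each tree $t$ built from the following
symbols. A leaf carries two values, which form its pair. A unary symbol without
slots swaps the two components. A binary node carries a value $d$, and if
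$\val(t)=(x,y)$ and $\val(t')=(x',y')$, then
\[
  \val\bigl(d(t,t')\bigr)=
  \bigl(\text{if }x'=d\text{ then }y\text{ else }x,\ \
        \text{if }x=d\text{ then }y'\text{ else }x'\bigr).
\]
So each subtree decides which component of the other one survives. The language
consists of the trees $\rt_d(t)$ such that $d$ is the first component of $\val(t)$.

A context over these three symbols induces a map on pairs. By induction on the
depth of the hole, each component of this map is either a component $z$ of the
argument, or has the form ``if $z=a$ then $b$ else $c$'' for such a $z$ and values
$a,b,c$. Up to renaming there are finitely many such maps, so the language is
orbit-finite.

Suppose that a deterministic automaton with at most $k$ registers per state
recognizes it. Let $n(t)$ be the number of registers that hold the first component
of $\val(t)$ in the configuration reached on $t$. Then $n(t)\ge1$, since otherwise
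the automaton could not tell that component from a new value at the root. Choose
$t$ with $n(t)$ minimal.

Take $2^\ell>k$ renamed copies $t_i$ of $t$ with pairwise disjoint values, and let
$x_i$ be the first component of $\val(t_i)$. Join them by a complete binary tree of
\emph{upper} nodes, which carry new and distinct values. Call the result $T$. At
every upper node, both components are among the values $x_i$ of the copies below
it. Mark the registers that hold some $x_i$ after the run on $t_i$, and let the
marks follow the assignments. At most $k$ registers reach the top, so some marked
register is tested or discarded at an upper node. Consider the first such event,
taking the upper nodes in postorder and, at each node, the tests in order before
the discards. Suppose that it concerns a register holding $x_i$.

We change values on the path above $t_i$, from the bottom up, so that $x_i$
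survives. If $x_i$ is the first component at the child on the path, we leave the
node unchanged. Otherwise we replace its value by the first component at its other
child, which is some $x_j$ with $j\ne i$. Different nodes receive different values.
In the resulting tree $T'$, the value $x_i$ is a component of $\val(T')$ and occurs
only in $t_i$.

Before the event considered above, the automaton tests only slots and unmarked
registers. The changes preserve all equalities and disequalities among these. By
determinism, the event also takes place on $T'$, and a register holding $x_i$ is
lost. It cannot be replaced, so fewer than $n(t)$ registers hold $x_i$ at the top
of $T'$. After adding a swap if necessary, $x_i$ is the first component. This
contradicts the minimality of $n(t)$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

On data words, the class defined by rigid guards and orbit-finite monoids is
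unchanged when single-use automata are allowed finite ambiguity, or arbitrary
nondeterminism on both a language and its complement. On data trees, only the
second description remains valid, and the deterministic one fails as well.

Our proof for words relies on the runs being one-way. Deterministic two-way
single-use automata are known to define the same class \cite{BS20}, so it is
natural to ask:
\begin{quote}
\emph{Do unambiguous two-way single-use automata recognize only orbit-finite
languages?}
\end{quote}
The automaton of Lemma~\ref{lem:paths} guesses a decomposition into paths and is
ambiguous in general. Our results leave the following open:
\begin{quote}
\emph{Does every orbit-finite language of data trees have an unambiguous single-use
automaton? Which discipline of guards gives a logic for these languages?}
\end{quote}
Finally, the bounds $K_h$ come from iterated applications of Ramsey's theorem, and
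we have not tried to optimize them:
\begin{quote}
\emph{How many registers are needed to determinize an unambiguous single-use
automaton?}
\end{quote}

\end{document}
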